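\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the absorption theorem \\ for affable equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the absorption theorem of Giordano, Matui, Putnam
and Skau: a minimal AF-equivalence relation on the Cantor set keeps its
orbit equivalence class when it is enlarged on a thin closed subset.
The orbit map is obtained as the product of two explicit involutions, each
of which exchanges paths of length at most two in a Bratteli diagram.
No back-and-forth construction is needed, and the only result quoted is
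that AF-equivalence relations are given by Bratteli diagrams.
The same argument proves Matui's stronger absorption theorem, and it applies
to thin closed subsets that are not \'etale.
\end{abstract}

\section{Introduction}

We begin by fixing terminology, which is that of \cite{GPS} and \cite{GMPS}.
Let $R$ be a countable equivalence relation on a compact, metrizable,
zero-dimensional space $X$. We write $[x]_R$ for the class of $x$, and call
$R$ \emph{minimal} if every class is dense. For $Y\subset X$ we put
$R|_Y=R\cap(Y\times Y)$. If $Q$ is an equivalence relation on a subset of
$X$, then $R\vee Q$ is the smallest equivalence relation on $X$ containing
both $R$ and $Q$. Two equivalence relations are \emph{orbit equivalent} if
a homeomorphism of the underlying spaces carries one onto the other.

\begin{df}[\'Etale equivalence relation]
Suppose that $R$ carries a locally compact, second countable Hausdorff
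topology for which the product $(x,y)\cdot(y,z)=(x,z)$ and the inverse
$(x,y)^{-1}=(y,x)$ are continuous. Then $R$ is \emph{\'etale} if the map
$r:(x,y)\mapsto x$, and hence also $s:(x,y)\mapsto y$, is a local
homeomorphism from $R$ to $X$.
\end{df}

If $K$ is a compact \'etale equivalence relation, then $r$ is a finite
covering map. Thus the points of $[y]_K$ are given locally by finitely many
continuous functions of $y$, and the diagonal $\Delta$ is clopen in $K$.

\begin{df}[Thin and \'etale subsets]
Let $R$ be \'etale. A probability measure $\mu$ on $X$ is
\emph{$R$-invariant} if $\mu(r(U))=\mu(s(U))$ for each compact open
$U\subset R$ on which $r$ and $s$ are injective. A closed set $Y\subset X$
is \emph{$R$-thin} if it is null for all such measures. It is
\emph{$R$-\'etale} if $R|_Y$ is \'etale in the topology inherited from $R$.
\end{df}

Our aim is a new proof of \cite[Theorem 4.6]{GMPS}, restated below as
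Theorem \ref{main}. That theorem extended a result of Giordano, Putnam and
Skau \cite{GPS}, and was strengthened in turn by Matui \cite{Ma}.
The proofs in \cite{GMPS} and \cite{Ma} represent \'etale subsets by
subdiagrams, construct a minimal AF-subrelation in which these subsets are
still thin and \'etale, and then apply the extension theorem
\cite[Lemma 4.15]{GPS}. Melleray \cite{Me}, continuing work with Robert
\cite{MR}, has given a proof by cutting and stacking. There the extension
theorem is a strengthening of a theorem of Krieger, established by a
back-and-forth argument.

From these proofs we keep the idea, called the Hilbert--Bratteli hotel in
\cite{P}, of placing infinitely many copies of the thin set in $X$ and
shifting them along. The difference is that we split the classes meeting
the copies completely, so that each point of each copy gets a class of its
own, and we do this to the original set as well. In the resulting Bratteli
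diagram all these points form a tree, and a homeomorphism of the boundary
of this tree can be extended by hand (Proposition \ref{key}). The general
extension theorem, the subdiagram models, and the verification that the
subrelation is minimal and keeps the sets thin are then all unnecessary.

\section{AF-equivalence relations and thin sets}

An \'etale equivalence relation is \emph{AF} if it is an increasing union of
compact open subequivalence relations. A relation that is orbit equivalent
to an AF one is \emph{affable}.

A \emph{Bratteli diagram} $(V,E)$ consists of finite non-empty sets of
vertices $V_0=\{v_0\},V_1,V_2,\dots$ and of edges $E_1,E_2,\dots$, together
with surjections $i:E_n\to V_{n-1}$ and $t:E_n\to V_n$ giving the initial
and terminal vertex of an edge. A finite path is \emph{initial} if it starts
at $v_0$. We write $t(p)$ for the terminal vertex of a path $p$, and allow
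the empty initial path, which ends at $v_0$. The \emph{path space}
$X\subset\prod_nE_n$ consists of the infinite paths $x=(x_1,x_2,\dots)$
starting at $v_0$. We put
\[ x[m,n]=(x_{m+1},\dots,x_n),\qquad x[n]=x[0,n]. \]
\emph{Tail equivalence} is the relation $R=\bigcup_mR_m$, where
\[ R_m=\{(x,x')\mid x_n=x'_n\text{ for all }n>m\}. \]
Each $R_m$ is given the topology from $X\times X$ and is declared open in
$R$. A probability measure is $R$-invariant precisely when it gives equal
mass to the cylinder sets of any two initial paths with the same terminal
vertex. The diagram is \emph{simple} if for every $m$ there is $l>m$ such
that each vertex of $V_m$ is joined by a path to each vertex of $V_l$.

\begin{thm}[{\cite[Theorem 3.9]{GPS}}]\label{model}
Every AF-equivalence relation on a compact, metrizable, zero-dimensional
space is isomorphic, topology included, to tail equivalence on the path
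space of a Bratteli diagram. The relation is minimal if and only if the
diagram is simple.
\end{thm}

From now on $R$ is a minimal AF-equivalence relation on the Cantor set $X$,
presented by a simple diagram $(V,E)$. We are free to \emph{telescope}, that
is, to keep only the levels $0=n_0<n_1<\cdots$ and to take the paths between
consecutive retained levels as edges. This changes neither $X$ nor $R$ nor
their topologies. For $Z\subset X$ and $v\in V_n$ we put
\[ Z(v)=\{z[n]\mid z\in Z,\ t(z[n])=v\}. \]
The following variant of \cite[Lemma 4.12]{GPS} is our only use of
minimality and thinness.

\begin{lem}\label{room}
Let $Z\subset X$ be closed and $R$-thin, and let $m\geq0$ and $C>0$.
For all sufficiently large $n$, each $u\in V_m$ is joined to each
$v\in V_n$ by at least $C(1+\#Z(v))$ paths.
\end{lem}
\begin{proof}
Let $N(v)$ be the number of initial paths ending at $v$. Choose $l>m$ as in
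the definition of simplicity, and let $M$ be the number of initial paths of
length $l$. For $n>l$ there are at least $N(v)/M$ paths from level $l$ to
$v$, and hence at least that many from $u$ to $v$. So it suffices to show
that $1/N(v)$ and $\#Z(v)/N(v)$ tend to $0$ as the level of $v$ tends to
infinity.

By simplicity, all initial paths of a given length can be continued to $v$
once the level of $v$ is large. Since $X$ is infinite, $N(v)\to\infty$.

Suppose that $\#Z(v)/N(v)\geq\varepsilon>0$ for a sequence of vertices $v$
whose levels tend to infinity. For each of them fix an infinite path starting
at $v$, and let $\mu_v$ be the uniform probability measure on the $N(v)$
points of $X$ that end with this path. Any weak$^*$ cluster point $\mu$ of
these measures is $R$-invariant. The clopen set
$U_k=\{x\mid x[k]=z[k]\text{ for some }z\in Z\}$ satisfies
$\mu_v(U_k)\geq\varepsilon$ when the level of $v$ is at least $k$, so
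$\mu(U_k)\geq\varepsilon$. As the $U_k$ decrease to $Z$, this contradicts
thinness.
\end{proof}

\section{Transverse equivalence relations}

For equivalence relations $S$ and $K$ on a space $Y$, let $S\times_YK$ be
the set of pairs $((y,w),(w,z))$ in $S\times K$. Call $(y,z)$ the
\emph{product} of such a pair, and let $SK$ be the set of all products.

\begin{df}[Transverse relations, {\cite[Definition 3.1]{GMPS}}]
Two \'etale equivalence relations $S$ and $K$ on $Y$ are \emph{transverse}
if $S\cap K=\Delta$ and there is a homeomorphism
$\tau:S\times_YK\to K\times_YS$ that preserves products.
\end{df}

In this situation $SK=KS$, so $SK$ is an equivalence relation and equals
$S\vee K$. The product map $S\times_YK\to S\vee K$ is injective, because
$S\cap K=\Delta$. As in \cite{GMPS}, the topology of $S\vee K$ is the one
transported by this bijection. The map $r:S\vee K\to Y$ is a local
homeomorphism. Indeed, it is the composition of $r:S\to Y$ with the
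projection $S\times_YK\to S$, and the latter is a pull-back of the local
homeomorphism $r:K\to Y$.

We shall use one further property of $S\vee K$.

\begin{df}[Code]\label{code}
A \emph{code} for an equivalence relation $Q$ on a compact space $Y$ is a
continuous injection $c:Y\to\prod_{n\geq1}B_n$, with each $B_n$ finite,
such that $Q=\bigcup_mQ_m$, where
\[ Q_m=\{(y,z)\mid c(y)_n=c(z)_n\text{ for all }n>m\}. \]
Each $Q_m$ is compact in $Y\times Y$ and open in $Q_{m+1}$. The
\emph{topology of the code} is the topology on $Q$ in which each $Q_m$ is
open and carries the topology from $Y\times Y$.
\end{df}

For example, if $Y\subset X$ is closed, then the inclusion
$Y\subset\prod_nE_n$ is a code for $R|_Y$.

\begin{lem}\label{trans}
Let $Y\subset X$ be closed and $R$-\'etale, and let $K$ be a compact \'etale
equivalence relation on $Y$ that is transverse to $S=R|_Y$. Then $S\vee K$
has a code whose topology is that of $S\vee K$.
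\end{lem}
\begin{proof}
The set $K\setminus\Delta$ is compact and disjoint from $R$. Hence for each
$m$ there is $n>m$ such that $y[m,n]\neq z[m,n]$ for all
$(y,z)\in K\setminus\Delta$. After telescoping, distinct $K$-equivalent
points therefore have distinct $n$-th edges for every $n$. Put
\[ c(y)_n=\{(w_n,w_{n+1})\mid w\in[y]_K\}, \]
and in the first coordinate record the edge $y_1$ as well. The map $c$ is
continuous. Pairs from consecutive coordinates can be linked up in only one
way, so the coordinates $c(y)_n$ with $n>m$ determine the set of tails
$(w_{m+1},w_{m+2},\dots)$ of the points $w\in[y]_K$. In particular $c(y)$
determines $[y]_K$, and then $y_1$ singles out $y$. So $c$ is injective.

Let $S_m=R_m|_Y$, and define $Q_m$ from $c$ as above. For $m\geq1$ we have
just seen that $(y,z)\in Q_m$ if and only if $[y]_K$ and $[z]_K$ meet the
same $S_m$-classes. Thus $Q_m\subset S_mK$. Conversely, fix $k$. The compact
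set $\tau^{-1}(K\times_YS_k)$ lies in $S_m\times_YK$ for some $m\geq1$, so
$KS_k\subset S_mK$. If $(y,z)\in S_kK$, $y'\in[y]_K$ and $z'\in[z]_K$, then
both $(y',z)$ and $(z',y)$ belong to $KS_kK\subset S_mK$. Hence
$S_kK\subset Q_m$.

It follows that $c$ is a code for $S\vee K$. The sets $S_mK$ are compact
and open in $S\vee K$, and by compactness they carry the topology from
$Y\times Y$. Each set in either of the sequences $(Q_m)$ and $(S_mK)$ is
contained in a set of the other, so the two topologies agree.
\end{proof}

\section{The absorption theorem}

The main work is done in the next proposition. Note that $\theta$ is not
assumed to respect $R|_Z$ in any way.

\begin{prop}\label{key}
Let $Z\subset X$ be a non-empty closed $R$-thin set and let $\theta:Z\to Z$
be a homeomorphism. There are an equivalence relation $\overline R$ on $X$
and a homeomorphism $h:X\to X$ such that
\[ R=\overline R\vee(R|_Z),\qquad h\times h(\overline R)=\overline R,
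\qquad h|_Z=\theta. \]
\end{prop}
\begin{proof}
Put $P_n=\{z[n]\mid z\in Z\}$. By the uniform continuity of $\theta$ and
$\theta^{-1}$ and by Lemma \ref{room}, we can telescope so that the
following hold for all $n\geq1$.
\begin{enumerate}
\item[(a)] For $z\in Z$, the path $z[n]$ determines $\theta(z)[n-1]$, and
the path $\theta(z)[n]$ determines $z[n-1]$.
\item[(b)] Each $u\in V_{n-1}$ is joined to each $v\in V_n$ by at least
$2\#Z(v)$ edges.
\end{enumerate}
Call a non-empty finite path \emph{legal} if it has the form $z[m,n]$ with
$z\in Z$, and \emph{illegal} otherwise. Subpaths of legal paths are legal.
At most $\#Z(v)$ legal edges end at $v$. So by (b) we can choose, for all
$u\in V_{n-1}$ and $q\in P_n$, pairwise distinct illegal edges $e(u,q)$
from $u$ to $t(q)$.

\medskip
\noindent\emph{Step 1: a second diagram for $X$.}
To each initial path $p$ of length $n\geq1$ we assign an initial path
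$\rho(p)$ with the same terminal vertex. If $p\in P_n$, let $\rho(p)=p$.
Otherwise let $w$ be the shortest illegal final segment of $p$, and choose
$\rho(p)$, depending on $w$ only, as follows.
\begin{itemize}
\item If $w$ has length at least two, deleting its first edge leaves a legal
path. Let $\rho(p)$ be an element of $P_n$ ending with that path.
\item If $w$ is one of the edges $e(u,q)$, let $\rho(p)=q$.
\item If $w$ is any other edge, let $\rho(p)$ be any initial path ending at
$t(w)$.
\end{itemize}
Two properties are immediate from the definition.
\begin{enumerate}
\item[(1)] If $p$ ends with a legal path, then $\rho(p)$ lies in $P_n$ and
ends with that path.
\item[(2)] If $p$ and $p'$ end with the same illegal path, then
$\rho(p)=\rho(p')$.
\end{enumerate}

Define a diagram $(\overline V,\overline E)$ whose vertices at level $n$ are
the initial paths of length $n$ in $(V,E)$. For each such path $p$ and each
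$e\in E$ with $i(e)=t(p)$, draw an edge labelled $e$ from $p$ to $\rho(pe)$.
Discard whatever cannot be reached from the top vertex. The edges leaving $p$
correspond bijectively to the edges leaving $t(p)$, so reading labels is a
homeomorphism from the path space of $(\overline V,\overline E)$ onto $X$.
We identify the two spaces. A point $x$ then passes through the vertices
$\sigma_n(x)\in\overline V_n$, where $\sigma_0(x)$ is the empty path and
\[ \sigma_n(x)=\rho(\sigma_{n-1}(x)x_n). \]
Let $\overline R$ be tail equivalence in $(\overline V,\overline E)$. Thus
$(x,x')\in\overline R$ if and only if $x_n=x'_n$ and
$\sigma_n(x)=\sigma_n(x')$ for all large $n$. In particular
$\overline R\subset R$. For $z\in Z$ we have $\sigma_n(z)=z[n]$, so
$P_n\subset\overline V_n$.

\medskip
\noindent\emph{Step 2: $R=\overline R\vee(R|_Z)$.}
Let $(x,x')\in R_m$. By (1) and induction on $n>m$, as long as $x[m,n]$ is
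legal, both $\sigma_n(x)$ and $\sigma_n(x')$ lie in $P_n$ and end with
$x[m,n]$.

Suppose that $x[m,n]$ is illegal for some $n$, and take the least such $n$.
Both $\sigma_{n-1}(x)x_n$ and $\sigma_{n-1}(x')x'_n$ end with $x[m,n]$, so
$\sigma_n(x)=\sigma_n(x')$ by (2). The two points agree from there on in
$(\overline V,\overline E)$, and $(x,x')\in\overline R$.

Suppose instead that $x[m,n]$ is legal for all $n>m$. Then
$\sigma_n(x)=p_n\,x[m,n]\in P_n$, where $p_n$ is an initial path of length
$m$. If $p_{n+1}\neq p_n$, then $p_n\,x[m,n+1]\notin P_{n+1}$, since $\rho$
fixes the elements of $P_{n+1}$. In that case $p_k\neq p_n$ for all $k>n$.
There are only finitely many initial paths of length $m$, so $p_n$ is
eventually equal to a fixed path $p$. The point
$z=(p,x_{m+1},x_{m+2},\dots)$ lies in $Z$, because $Z$ is closed, and
$\sigma_n(x)=z[n]=\sigma_n(z)$ for large $n$. Hence $(x,z)\in\overline R$.
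Likewise $(x',z')\in\overline R$ for some $z'\in Z$. Since
$(z,z')\in R|_Z$, we get $(x,x')\in\overline R\vee(R|_Z)$.

\medskip
\noindent\emph{Step 3: two involutions.}
We now work in $(\overline V,\overline E)$. For any $p\in P_{n-1}$ and
$q\in P_n$, the edge leaving $p$ with label $e(t(p),q)$ ends at $q$. For
$z\in Z$, let $\chi(z)$ be the infinite path that uses these edges to visit
the vertices
\[ z[0],\quad\theta(z)[1],\quad z[2],\quad\theta(z)[3],\quad z[4],\quad\dots \]
in turn. It meets $z$ at every even level and $\theta(z)$ at every odd level.

Let $n\geq2$ be even. The segments of $z$ and of $\chi(z)$ between levels
$n-2$ and $n$ both run from $z[n-2]$ to $z[n]$, and by (a) both depend only
on $z[n]$. So each $q\in P_n$ determines two paths of length two, with the
same initial vertex and with terminal vertex $q$. Let $\alpha_n$ exchange
these two paths, for every $q\in P_n$, and fix all other paths between
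levels $n-2$ and $n$. Cut each infinite path into segments at the even
levels, and apply $\alpha_2,\alpha_4,\dots$ to the successive segments.
As each $\alpha_n$ preserves end vertices, this defines a continuous
involution $\alpha$ of $X$. It preserves $\overline R$ because it acts on
each segment separately, and $\alpha(z)=\chi(z)$ for all $z\in Z$.

Now cut at the odd levels instead, the first segment being a single edge.
For odd $n$, the segments of $\theta(z)$ and of $\chi(z)$ that end at level
$n$ have the same end vertices, and by (a) both depend only on
$\theta(z)[n]$. Exchanging them in the same way gives a continuous
involution $\beta$ of $X$ that preserves $\overline R$ and satisfies
$\beta(\chi(z))=\theta(z)$. Put $h=\beta\circ\alpha$.
\end{proof}

\begin{rem}
Steps 1 and 2 are closest to Matui's splitting theorem
\cite[Theorem 2.1]{Ma}, whose proof also cuts $R$ down by finite-valued
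labels and uses spare edges to stand for initial paths of the thin set.
Falling back on the longest legal final segment is the familiar device of
string-matching automata \cite{AC}. Step 3 is an explicit counterpart of the
extension theorems \cite[Lemma 4.15]{GPS} and \cite[Theorem 3.11]{MR}, the
second of which concerns closed sets meeting each class at most once.
Staggered layers of block permutations are well known from reversible
cellular automata \cite{Ka}.
\end{rem}

It remains to choose $Z$ and $\theta$.

\begin{thm}\label{general}
Let $R$ be a minimal AF-equivalence relation on the Cantor set $X$ and let
$Y\subset X$ be closed and $R$-thin. Let $Q$ be an equivalence relation on
$Y$ that contains $R|_Y$ and has a code, and give $Q$ the topology of that
code. Then there is a homeomorphism $h:X\to X$ such that
$h\times h(R\vee Q)=R$, the set $h(Y)$ is $R$-thin, and $h\times h$ maps $Q$
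homeomorphically onto $R|_{h(Y)}$.
\end{thm}
\begin{proof}
For each integer $j\neq0$ fix a code $c^j:Y\to\prod_nB^j_n$, namely the given
code for $Q$ if $j>0$, and a code for $R|_Y$ if $j<0$. Consider the finite
sets
\[ A_n=\{*\}\cup\{(j,b)\mid0<|j|<n,\ b\in B^j_{n-|j|}\}. \]
By Lemma \ref{room} we can telescope so that each $u\in V_{n-1}$ is joined to
each $v\in V_n$ by at least $2\#A_n\,(1+\#Y(v))$ edges. Choose a vertex
$o_n\in V_n$ for each $n\geq0$. At most $\#Y(o_n)$ of the edges ending at
$o_n$ occur in points of $Y$. So we may identify $A_n$ with a set of edges
from $o_{n-1}$ to $o_n$ that occur in no point of $Y$ and make up at most
half of the edges between these two vertices.

Then $A=\prod_nA_n$ is a closed subset of $X$, and no point of $A$ is
$R$-equivalent to a point of $Y$. An invariant measure gives the same mass to
the cylinder sets of all paths through $o_0,\dots,o_n$, and a fraction at
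most $2^{-n}$ of these cylinder sets covers $A$. Hence $A$ is $R$-thin.

Let $\iota_0:Y\to X$ be the inclusion. For $j\neq0$ define an embedding
$\iota_j:Y\to A$ by
\[ \iota_j(y)_n=
\begin{cases}
* & \text{if }n\leq|j|,\\
(j,c^j(y)_{n-|j|}) & \text{if }n>|j|.
\end{cases} \]
Put $Y_j=\iota_j(Y)$ and $x_\infty=(*,*,\dots)$. No $R$-class meets two of
the sets $\{x_\infty\}$ and $Y_j$, $j\in\Z$. Under $\iota_j$, the relation
$R|_{Y_j}$ corresponds to $R|_Y$ if $j\leq0$ and to $Q$ if $j>0$. The
disjoint compact sets $Y_j$ converge to $x_\infty$ as $|j|\to\infty$. Hence
\[ Z=\{x_\infty\}\cup\bigcup_{j\in\Z}Y_j\subset Y\cup A \]
is closed and $R$-thin, and the formulas
$\theta(\iota_j(y))=\iota_{j+1}(y)$ and $\theta(x_\infty)=x_\infty$ define a
homeomorphism $\theta$ of $Z$.

The equivalence relation $L=(R|_Z)\cup Q$ on $Z$ consists of
$(x_\infty,x_\infty)$, a copy of $R|_Y$ on each $Y_j$ with $j<0$, and a copy
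of $Q$ on each $Y_j$ with $j\geq0$. Therefore $\theta\times\theta(L)=R|_Z$.
Take $\overline R$ and $h$ from Proposition \ref{key}. Then
$R\vee Q=\overline R\vee L$, and so
\[ h\times h(R\vee Q)=\overline R\vee(\theta\times\theta)(L)
=\overline R\vee(R|_Z)=R. \]
Finally $h|_Y=\iota_1$. Thus $h(Y)\subset A$ is $R$-thin, and $h\times h$
maps each $Q_m$ homeomorphically onto $R_{m+1}|_{h(Y)}$. These sets form open
covers of $Q$ and of $R|_{h(Y)}$, which gives the last assertion.
\end{proof}

\begin{thm}[The absorption theorem, {\cite[Theorem 4.6]{GMPS}}]\label{main}
Suppose that $R$ is a minimal AF-equivalence relation on the Cantor set $X$,
that $Y\subset X$ is closed, $R$-\'etale and $R$-thin, and that $K$ is a
compact \'etale equivalence relation on $Y$ transverse to $R|_Y$. Then some
homeomorphism $h:X\to X$ has the following properties.
\begin{enumerate}
\item[(i)] $h\times h(R\vee K)=R$. In particular $R\vee K$ is affable.
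\item[(ii)] $h(Y)$ is $R$-\'etale and $R$-thin.
\item[(iii)] $h|_Y\times h|_Y$ is a homeomorphism from $(R|_Y)\vee K$ onto
$R|_{h(Y)}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{trans}, Theorem \ref{general} applies to $Q=(R|_Y)\vee K$.
Since $R\vee Q=R\vee K$, it gives (i), (iii) and the thinness of $h(Y)$.
We saw in Section 3 that $r:Q\to Y$ is a local homeomorphism. By (iii), so
is $r:R|_{h(Y)}\to h(Y)$, which means that $h(Y)$ is $R$-\'etale.
\end{proof}

\begin{rem}
The smallest case shows the mechanism. Let $Y$ consist of two inequivalent
points, which are to be glued. Then $Z$ is a two-sided sequence of pairs of
points, together with its limit $x_\infty$. The two points of the $j$-th pair
are $R$-equivalent exactly when $j>0$. Passing to $\overline R$ separates all
the pairs and changes no other class. One recovers $R$ by gluing the pairs
with $j>0$, and $R\vee K$ by gluing those with $j\geq0$. The map $h$ moves
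every pair one place to the right.
\end{rem}

\begin{rem}
In Matui's absorption theorem \cite[Theorem 3.2]{Ma}, the relation
$(R|_Y)\vee K$ is replaced by any AF-equivalence relation $Q$ on $Y$ that
contains $R|_Y$, the inclusion being continuous. By Theorem \ref{model}, such
a $Q$ has a code inducing its topology. So Theorem \ref{general} contains
Matui's theorem, with $h(Y)$ being $R$-\'etale because $Q$ is \'etale.
Neither the continuity of the inclusion nor the assumption that $Y$ is
$R$-\'etale is needed for this.
\end{rem}

\end{document}
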